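\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Multiplicities and minimal degrees]{Multiplicities of Schubert divisors and minimal degrees in quantum products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum cohomology, flag varieties, Schubert divisors, cascade of orthogonal roots}
\subjclass[2020]{Primary 14N35; Secondary 14M15, 14N15}

\begin{document}

\begin{abstract}
Consider a flag variety $X=G/P$ of a simple complex algebraic group. B\"arligea proved that the quantum square of the point class has a unique minimal degree $d_X$, that $d_X$ is the sum of the coroots in Kostant's cascade, and that $d_X$ bounds every minimal degree in every quantum product of two Schubert classes. We give a short proof of these results which is the same in all types. We show that the coefficients of a minimal degree are multiplicities of Schubert divisors. One inequality is B\'ezout's. For the other, we regard a general line as a rational map to a unipotent group and keep only its principal part.
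\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple and simply connected algebraic group over $\mathbb{C}$, and
$$
T\subseteq B\subseteq P
$$
are a maximal torus, a Borel subgroup and any parabolic subgroup of $G$. We study rational curves on $X=G/P$. Subsections~\ref{subsec:roots}--\ref{subsec:quantum} fix notation and list the facts which we take for granted. The results and their history are described in Subsection~\ref{subsec:summary}.

\subsection{Roots}
\label{subsec:roots}

We write $R\supseteq R^+\supseteq\Delta$ for the roots, the positive roots and the simple roots, and $\Delta_P\subseteq\Delta$ for the simple roots of $P$. The Weyl groups of $G$ and $P$ are $W$ and $W_P$. The longest element of $W$ is $w_o$, and $v^*=w_ov$. Coroots $\alpha^\vee$ are formed with a $W$-invariant scalar product $(-,-)$. The maximal parabolic subgroup which omits $\beta\in\Delta$ is $P_\beta$. Gothic letters stand for Lie algebras, and $\iota_\alpha\colon\mathrm{SL}_2\to G$ is a standard homomorphism attached to $\alpha\in R^+$. It sends upper triangular matrices into $B$.

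\subsection{Schubert varieties and big cells}

Let $B^-$ be the opposite Borel subgroup. An element $w\in W$ gives a $T$-fixed point $x(w)=wP/P$, a Schubert cell $\Omega_w=Bx(w)$ with closure $X_w$, and an opposite Schubert variety $Y_w=\overline{B^-x(w)}$ with cohomology class $\sigma_w$. In particular, $\sigma_{w_o}=\mathrm{pt}$ is the class of a point. The Bruhat order satisfies
$$
uW_P\preceq wW_P\iff x(u)\in X_w\iff x(w)\in Y_u\,.
$$

\begin{notation}
Let $N_1\subseteq B^-$ be the unipotent radical of the parabolic subgroup opposite to $P$. For $u\in W$ and $\beta\in\Delta\setminus\Delta_P$ we put
$$
N_u=uN_1u^{-1}\,,\qquad U_u=uB^-x(1)\,,\qquad D_{u,\beta}=uY_{s_\beta}\,.
$$
We call $U_u$ the big cell around $x(u)$.
\end{notation}

The following statements are standard consequences of the Bruhat decomposition (cf. \cite[\S14]{borel}).

\begin{fact}
\label{fact:cell}
\leavevmode
\begin{enumerate}
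\item\label{item:chart} The big cells form an open cover of $X$ by affine spaces. The map $N_u\to U_u$, $n\mapsto nx(u)$, is an isomorphism of varieties.
\item\label{item:contract} The closure of any $T$-orbit in $U_u$ contains $x(u)$.
\item\label{item:boundary} The complement of $U_u$ is the union of the prime divisors $D_{u,\beta}$. The divisor $D_{u,\beta}$ is $N_u$-stable and has class $\sigma_{s_\beta}$.
\end{enumerate}
\end{fact}

\subsection{Degrees}

As usual, $H_2(X,\mathbb{Z})=\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$, and $d(\alpha)$ denotes the class of $\alpha^\vee$. A degree is a sum $d=\sum_{\beta\in\Delta\setminus\Delta_P}d_\beta d(\beta)$ with integers $d_\beta\geq0$. Here $d_\beta$ is the pairing of $d$ with $\sigma_{s_\beta}$. Degrees are compared coefficient by coefficient.

\begin{conv}
A rational curve is a morphism $f\colon\mathbb{P}^1\to X$, possibly constant. Its degree is $\deg f=f_*[\mathbb{P}^1]$.
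\end{conv}

For example, $\iota_\alpha$ induces a rational curve of degree $d(\alpha)$ (\cite[Section~3]{fw}). If a rational curve $f$ meets $U_u$, then it lies in none of the $D_{u,\beta}$, so that
\begin{equation}
\label{eq:degree}
(\deg f)_\beta=\sum_{p\in\mathbb{P}^1}\ord_p f^*D_{u,\beta}\,.
\end{equation}

\subsection{Multiplicities}

Let $D$ be an effective divisor on $X$ and let $y\in X$. The lowest order term of a local equation of $D$ at $y$ is a non-zero form on $T_yX$. Its degree is the multiplicity $\mult_yD$, and its zero set is the tangent cone of $D$ at $y$. The tangent cone is a proper closed subset of $T_yX$, empty if $y\notin D$. For a parameterized curve $\gamma$ with $\gamma(0)=y$, Taylor expansion gives
\begin{equation}
\label{eq:taylor}
\ord_0\gamma^*D\geq\mult_yD\,,\text{ with equality if }\gamma'(0)\text{ is not in the tangent cone.}
\end{equation}

\begin{notation}
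\label{not:m}
For $u\in W$ and $y\in X$ we define the degree
$$
m_u(y)=\sum_{\beta\in\Delta\setminus\Delta_P}(\mult_yD_{u,\beta})\,d(\beta)\,.
$$
Let $Z\subseteq X$ be closed and irreducible. Multiplicities are upper semicontinuous, so there is a dense open subset of $Z$ on which all coefficients of $m_u$ take their least values on $Z$. We write $m_u(Z)$ for the value of $m_u$ there. Thus $m_u(Z)\leq m_u(y)$ for all $y\in Z$, with equality for general $y$.
\end{notation}

\subsection{Quantum cohomology}
\label{subsec:quantum}

In the small quantum cohomology ring of $X$, the product $\sigma_u\star\sigma_v$ is a linear combination of the terms $q^d\sigma_w$, with three-point Gromov--Witten invariants as coefficients. Consider the degrees $d$ such that $q^d$ occurs in this product. Following \cite{barligea}, we write $\delta_P(u,v)$ for the set of the minimal ones among them. The next theorem is all that we need to know about the quantum product.

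\begin{thm}[{Fulton--Woodward \cite[Theorem~9.1]{fw}}]
\label{thm:fw}
For $u,v\in W$ and a degree $d$, the following are equivalent.
\begin{enumerate}
\item Some $q^{d'}$ with $d'\leq d$ occurs in $\sigma_u\star\sigma_v$.
\item Some rational curve of degree $\leq d$ meets both $Y_u$ and $X_{v^*}$.
\end{enumerate}
\end{thm}

\begin{rem}
A further equivalent condition in \cite[Theorem~9.1]{fw} is phrased in terms of chains of $T$-invariant curves, and \cite[Section~5]{barligea} uses it to give a second description of the same set $\delta_P(u,v)$. Theorem~\ref{thm:fw} translates our problem into one about curves. It leaves open how many minimal degrees there are and how large they can be.
\end{rem}

\subsection{Summary of results}
\label{subsec:summary}

Our goal is the following theorem of B\"arligea. We write $\mathcal{B}_R$ for Kostant's cascade of orthogonal roots (Definition~\ref{def:cascade}).

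\begin{thm}[{\cite[Theorems~4.7, 7.11, 10.5 and Corollary~7.12]{barligea}}]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{item:unique} The product $\mathrm{pt}\star\mathrm{pt}$ has exactly one minimal degree $d_X$.
\item\label{item:bound} If $u,v\in W$ and $d\in\delta_P(u,v)$, then $d\leq d_X$.
\item\label{item:formula} We have
$$
d_X=\sum_{\alpha\in\mathcal{B}_R}d(\alpha)=\sum_{\beta\in\Delta\setminus\Delta_P}d_{G/P_\beta}\,d(\beta)\,,
$$
and there is an explicit rational curve of degree $d_X$ through $x(1)$ and $x(w_o)$.
\end{enumerate}
\end{thm}

Items~(\ref{item:unique}) and (\ref{item:bound}) follow in a few lines from a formula for all minimal degrees.

\begin{thm}[Theorem~\ref{thm:mult}]
\label{thm:intro}
For all $u,v\in W$ we have $\delta_P(u,v)=\{m_u(X_{v^*})\}$.
\end{thm}

In words, $\sigma_u\star\sigma_v$ contains a smallest power of $q$, and the exponent of $q_\beta$ in it is the multiplicity of the divisor $uY_{s_\beta}$ along $X_{v^*}$. This is proved in Sections~\ref{sec:curves} and~\ref{sec:mult}, without any computation with roots. Section~\ref{sec:cascade} is needed only for Item~(\ref{item:formula}).

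\begin{rem}[Earlier proofs]
The argument in \cite{barligea} is built on the Hecke product and on the greedy decompositions of Buch--Mihalcea \cite{bm}. It ends with an induction on the rank and an inspection of a table of exceptional roots.

The assertion that every $\delta_P(u,v)$ is a singleton appears in \cite{barligea} as a conjecture of Buch--Mihalcea, and it is not new here. Postnikov \cite[Corollary~3]{postnikov} proved it for $G/B$, and Buch--Chung--Li--Mihalcea \cite[Section~2]{bclm} deduced it for $G/P$, together with the expression by maximal parabolic subgroups. This is the shortest earlier route to Items~(\ref{item:unique}) and (\ref{item:bound}) that we know of. Like ours, it uses Theorem~\ref{thm:fw}. In addition, it needs the quantum Chevalley formula, the straightening of paths in the quantum Bruhat graph from \cite[Section~6]{bfp}, a verification in types $\mathsf{A}_2$, $\mathsf{B}_2$ and $\mathsf{G}_2$, and a comparison of $G/B$, $G/P_\beta$ and $G/P$. It does not evaluate $d_X$. For the parabolic version of Postnikov's lemma on paths see \cite{lnsss}, and for recent work based on his theorem see \cite{heyu}.

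In our proof, the place of these additional ingredients is taken by the splitting of a Laurent expansion into two parts (Lemma~\ref{lem:factor}). We are not aware of an earlier appearance of the formula in Theorem~\ref{thm:intro}. The sources of the ideas which we borrow are named at the beginning of Sections~\ref{sec:curves} and~\ref{sec:cascade}.
\end{rem}

\section{Rational curves with one pole}
\label{sec:curves}

In this section we find the least degree of a rational curve which passes through a given point and meets a given big cell. Such a curve is a rational map to $N_u$, with poles where it leaves the cell. The idea of describing curves on flag varieties by their poles and principal parts is known from the work of Gravesen \cite{gravesen} and Boyer--Hurtubise--Mann--Milgram \cite{bhmm} on the topology of spaces of maps. We need only the following well-known factorization.

\begin{notation}
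Let $K=\mathbb{C}(t)$, and let $\mathcal{O}\subseteq K$ be the ring of functions regular at $t=0$.
\end{notation}

\begin{lem}
\label{lem:factor}
Let $N$ be a unipotent algebraic group over $\mathbb{C}$. Every $g\in N(K)$ is a product $g=g_+g_-$ with $g_+\in N(\mathcal{O})$, $g_+(0)=1$ and $g_-\in N(\mathbb{C}[t^{-1}])$.
\end{lem}

\begin{proof}
For the additive group $\mathbb{G}_a$, this says that $K=t\mathcal{O}+\mathbb{C}[t^{-1}]$. In general we use induction on $\dim N$. If $N\neq1$, choose a central subgroup $A\cong\mathbb{G}_a$. By way of the exponential map, a linear section of $\mathfrak{n}\to\mathfrak{n}/\mathfrak{a}$ gives a section $s\colon N/A\to N$ which is a morphism of varieties with $s(1)=1$. Factor the image of $g$ in $(N/A)(K)$ as $h_+h_-$. Then $g=s(h_+)\,a\,s(h_-)$ for some $a\in A(K)$. Factor $a=a_+a_-$, and take $g_+=s(h_+)a_+$ and $g_-=a_-s(h_-)$.
\end{proof}

\begin{prop}
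\label{prop:key}
Let $u\in W$ and $y\in X$.
\begin{enumerate}
\item\label{item:lower} Every rational curve which passes through $y$ and meets $U_u$ has degree $\geq m_u(y)$.
\item\label{item:attained} One of these curves has degree $m_u(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Item~(\ref{item:lower}) follows from \eqref{eq:degree} and \eqref{eq:taylor}.

Ad Item~(\ref{item:attained}). The point $y$ has an open neighborhood which is an affine space. In it, take a line $\gamma\colon\mathbb{A}^1\to X$ with $\gamma(0)=y$ whose direction avoids the tangent cones of the finitely many divisors $D_{u,\beta}$. By \eqref{eq:taylor},
$$
\ord_0\gamma^*D_{u,\beta}=\mult_yD_{u,\beta}\quad\text{for all }\beta\in\Delta\setminus\Delta_P\,.
$$
In particular, $\gamma$ lies in none of these divisors. By Fact~\ref{fact:cell}(\ref{item:chart}), (\ref{item:boundary}), we can therefore write $\gamma(t)=g(t)x(u)$ with $g\in N_u(K)$. Factor $g=g_+g_-$ as in Lemma~\ref{lem:factor} and set
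$$
f(t)=g_-(t)x(u)\,.
$$
As $g_-$ is polynomial in $t^{-1}$, this is a morphism $\mathbb{P}^1\setminus\{0\}\to U_u$. It extends to a rational curve $f$ because $X$ is projective. In a neighborhood of $0$ we have $\gamma(t)=g_+(t)f(t)$, and $g_+(0)=1$ gives $f(0)=y$.

Since $D_{u,\beta}$ is $N_u$-stable, its pullback under the action $N_u\times X\to X$, which is a smooth morphism, is the divisor $N_u\times D_{u,\beta}$. Pulling back further along $t\mapsto(g_+(t),f(t))$, we get
$$
\ord_0f^*D_{u,\beta}=\ord_0\gamma^*D_{u,\beta}=\mult_yD_{u,\beta}\,.
$$
No other point of $\mathbb{P}^1$ is mapped into $D_{u,\beta}$. Hence $\deg f=m_u(y)$ by \eqref{eq:degree}.
\end{proof}

\section{Description of minimal degrees in terms of multiplicities}
\label{sec:mult}

In this section we prove Theorem~\ref{thm:intro}. The curves in Theorem~\ref{thm:fw} meet $Y_u$, whereas those in Proposition~\ref{prop:key} meet $U_u$. Up to translation by $B$, the two conditions agree.

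\begin{lem}
\label{lem:saturation}
For all $u\in W$ we have $BY_u=BU_u$.
\end{lem}

\begin{proof}
We check that each of $Y_u$ and $U_u$ meets the $B$-orbit $\Omega_w$ exactly when $x(u)\in X_w$.

Suppose that $x(u)\in X_w$. Then $x(w)\in\Omega_w\cap Y_u$. Moreover, $U_u$ is an open neighborhood of a point in the closure of $\Omega_w$, so it meets $\Omega_w$.

If $\Omega_w$ meets $U_u$, then $x(u)\in X_w$ by Fact~\ref{fact:cell}(\ref{item:contract}). If $\Omega_w$ meets $Y_u$, then the closed $T$-stable set $X_w\cap Y_u$ contains a fixed point $x(z)$, and $x(u)\in X_z\subseteq X_w$.
\end{proof}

\begin{thm}
\label{thm:mult}
Let $u,v\in W$. Every rational curve which meets $Y_u$ and $X_{v^*}$ has degree $\geq m_u(X_{v^*})$, and equality holds for one of them. Consequently,
$$
\delta_P(u,v)=\{m_u(X_{v^*})\}\,.
$$
\end{thm}

\begin{proof}
Translation by an element of $B$ preserves $X_{v^*}$ and the degree of a curve. By Lemma~\ref{lem:saturation}, we may thus replace $Y_u$ by $U_u$ in the first assertion. A rational curve which meets $U_u$ and passes through $y\in X_{v^*}$ has degree $\geq m_u(y)\geq m_u(X_{v^*})$ by Proposition~\ref{prop:key}(\ref{item:lower}). Proposition~\ref{prop:key}(\ref{item:attained}), applied to a general $y\in X_{v^*}$, gives a curve with equality. The last assertion now follows from Theorem~\ref{thm:fw}.
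\end{proof}

\section{The cascade and the tangent cone}
\label{sec:cascade}

In this section we compute $m_{w_o}(x(1))$ by writing down a curve with one pole and a general tangent direction. The cascade and all three parts of Lemma~\ref{lem:cascade} are due to Kostant (\cite{kostant}, \cite[Theorems~1 and~4]{kostant2}; see also Joseph \cite{joseph}). We include the proofs, as they are short. The curve is the diagonal curve of \cite{barligea2}, where its idea is attributed to Chaput and Perrin. The multiplicities which we obtain appear in \cite[Theorems~8 and~9]{kostant2} as codegrees of matrix coefficients. Kostant, who builds on an idea of Lipsman--Wolf, also derives them from an open $B$-orbit.

\begin{defn}[{\cite[Section~1]{kostant}}]
\label{def:cascade}
Put $R_1=R$. As long as the root system $R_i$ is not empty, let $\theta_i\in R^+$ be the highest root of one of its irreducible components, and put
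$$
R_{i+1}=\{\alpha\in R\mid(\alpha,\theta_1)=\cdots=(\alpha,\theta_i)=0\}\,.
$$
The process stops with $R_{r+1}=\emptyset$. The cascade is the set $\mathcal{B}_R=\{\theta_1,\ldots,\theta_r\}$. The choices of components affect only its numbering.
\end{defn}

We use one property of highest roots (\cite[VI, \S1.8, Proposition~25]{bourbaki}): for $\alpha\in R_i\setminus\{\pm\theta_i\}$,
\begin{equation}
\label{eq:highest}
(\alpha,\theta_i^\vee)\in\{0,1\}\text{ if }\alpha>0\,,\qquad(\alpha,\theta_i^\vee)\in\{0,-1\}\text{ if }\alpha<0\,.
\end{equation}

\begin{notation}
Let $F_i\in\mathfrak{g}_{-\theta_i}$ be the image of $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ under the differential of $\iota_{\theta_i}$. We put $F=F_1+\cdots+F_r$.
\end{notation}

\begin{lem}[Kostant]
\label{lem:cascade}
\leavevmode
\begin{enumerate}
\item\label{item:commute} If $\alpha\in R_{i+1}$, then $[\mathfrak{g}_\alpha,\mathfrak{g}_{\pm\theta_i}]=0$. In particular, the images of $\iota_{\theta_1},\ldots,\iota_{\theta_r}$ commute with each other.
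\item\label{item:longest} We have $w_o=s_{\theta_1}\cdots s_{\theta_r}$.
\item\label{item:open} We have $\mathfrak{b}+[\mathfrak{b},F]=\mathfrak{g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad Item~(\ref{item:commute}). The vector $\alpha\pm\theta_i$ pairs to $\pm2$ with $\theta_i^\vee$, so it is not zero. If it were a root, it would lie in $R_i\setminus\{\pm\theta_i\}$ and violate \eqref{eq:highest}.

Ad Item~(\ref{item:longest}). By \eqref{eq:highest}, a root $\alpha$ has the sign of the first non-zero term of the sequence $(\alpha,\theta_1),\ldots,(\alpha,\theta_r)$. The product $s_{\theta_1}\cdots s_{\theta_r}$ negates every $\theta_i$. It therefore changes the sign of every root.

Ad Item~(\ref{item:open}). We show that the left side contains $\mathfrak{g}_{-\alpha}$ for each $\alpha\in R^+$. The $\theta_i$ are linearly independent, so $[\mathfrak{t},F]$ contains all the $F_i$. This settles the case $\alpha\in\mathcal{B}_R$. Otherwise, let $i$ be the index with $\alpha\in R_i\setminus R_{i+1}$. By \eqref{eq:highest} we have $(\alpha,\theta_i^\vee)=1$. Hence $\varphi=\theta_i-\alpha=-s_{\theta_i}(\alpha)$ is a root in $R_i$ with $(\varphi,\theta_i^\vee)=1$, and so $\varphi$ is positive. Consider the spaces $[\mathfrak{g}_\varphi,F_j]$.
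\begin{itemize}
\item For $j<i$ we get $0$, by Item~(\ref{item:commute}).
\item For $j=i$ we get $\mathfrak{g}_{-\alpha}$.
\item For $j>i$ we get a subspace of $\mathfrak{b}$. Indeed, if $\varphi-\theta_j$ is a root, then it lies in $R_i$ and pairs to $1$ with $\theta_i^\vee$, so it is positive.
\end{itemize}
Thus $\mathfrak{g}_{-\alpha}\subseteq\mathfrak{b}+[\mathfrak{g}_\varphi,F]$.
\end{proof}

\begin{prop}
\label{prop:curve}
The rational curve $c(t)=\exp(tF)x(1)$ satisfies $c(0)=x(1)$, $c(\infty)=x(w_o)$ and
$$
\sum_{\alpha\in\mathcal{B}_R}d(\alpha)=\deg c=m_{w_o}(x(1))\,.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cascade}(\ref{item:commute}), the product of the $\iota_{\theta_i}$ is a homomorphism $(\mathrm{SL}_2)^r\to G$. It induces an equivariant morphism $(\mathbb{P}^1)^r\to X$, whose restriction to the diagonal is $c$. The diagonal is homologous to the sum of the $r$ axes, whence $\deg c=\sum_id(\theta_i)$. Lemma~\ref{lem:cascade}(\ref{item:longest}) gives $c(\infty)=x(w_o)$. The orbit of $\infty$ under the upper triangular matrices is $\mathbb{P}^1\setminus\{0\}$, so $c$ maps this set into $Bx(w_o)=U_{w_o}$. By \eqref{eq:degree},
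$$
(\deg c)_\beta=\ord_0c^*D_{w_o,\beta}\quad\text{for all }\beta\in\Delta\setminus\Delta_P\,.
$$

The group $B$ fixes $x(1)$ and stabilizes $D_{w_o,\beta}=w_oY_{s_\beta}$. Hence the tangent cone of this divisor at $x(1)$ is a proper closed $B$-stable subset of $T_{x(1)}X=\mathfrak{g}/\mathfrak{p}$. By Lemma~\ref{lem:cascade}(\ref{item:open}), the $B$-orbit of $c'(0)=F+\mathfrak{p}$ is open in $\mathfrak{g}/\mathfrak{p}$. So $c'(0)$ is not in the tangent cone, and \eqref{eq:taylor} yields $(\deg c)_\beta=\mult_{x(1)}D_{w_o,\beta}$.
\end{proof}

\section{The largest minimal degree: proof of the main theorem}
\label{sec:main}

It remains to specialize Theorem~\ref{thm:mult} to the two points $Y_{w_o}=\{x(w_o)\}$ and $X_1=\{x(1)\}$. We close with two examples in which the multiplicities can be seen directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ad Item~(\ref{item:unique}). Take $u=v=w_o$ in Theorem~\ref{thm:mult}. We find that $d_X=m_{w_o}(x(1))$ is the only minimal degree in $\mathrm{pt}\star\mathrm{pt}$, and that some rational curve of degree $d_X$ passes through $x(w_o)$ and $x(1)$.

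Ad Item~(\ref{item:bound}). For any $u,v\in W$ we have $x(w_o)\in Y_u$ and $x(1)\in X_{v^*}$, so this curve meets $Y_u$ and $X_{v^*}$. By Theorem~\ref{thm:mult}, the only element of $\delta_P(u,v)$ is $\leq d_X$.

Ad Item~(\ref{item:formula}). Proposition~\ref{prop:curve} provides the first formula and the explicit curve. The first formula shows that $(d_X)_\beta$ is the coefficient of $\beta^\vee$ in $\sum_{\alpha\in\mathcal{B}_R}\alpha^\vee$. Applied to $P_\beta$ in place of $P$, it shows that the integer $d_{G/P_\beta}$ is the same coefficient.
\end{proof}

\begin{rem}
The $G$-orbit of $(x(1),x(w_o))$ is dense in $X\times X$. Two general points of $X$ are therefore joined by a translate of the curve $c$.
\end{rem}

\begin{ex}
Let $X$ be the Grassmannian of $k$-planes in $\mathbb{C}^n$. Let $E$ be the coordinate subspace complementary to $x(u)$. The divisor $D_{u,\beta}$ is cut out by the determinant of $V\to\mathbb{C}^n/E$, where $V\in X$. Its multiplicity at $V$ is the corank $\dim(V\cap E)$. So the smallest exponent of $q$ in $\sigma_u\star\sigma_v$ is $\dim(V\cap E)$ for a general $V\in X_{v^*}$. For $u=v=w_o$ we have $V=\langle e_1,\ldots,e_k\rangle$ and $E=\langle e_1,\ldots,e_{n-k}\rangle$, which gives the familiar value $d_X=\min(k,n-k)$.
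\end{ex}

\begin{ex}
In type $\mathsf{G}_2$, with $\alpha_1$ short and $\alpha_2$ long, the cascade consists of $3\alpha_1+2\alpha_2$ and $\alpha_1$. Their coroots add up to $d_{G/B}=2\alpha_1^\vee+2\alpha_2^\vee$. In agreement with the first coefficient, $G/P_{\alpha_1}$ is a five-dimensional quadric, and its Schubert divisor is a quadric cone, which has multiplicity $2$ at the vertex.
\end{ex}

\end{document}
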